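\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{demo}[1]{\par\smallskip\emph{#1.} }{\par\smallskip}
\newcommand{\qed}{~$\blacktriangle$}
\newcommand{\F}{\mathbb F}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Lower bounds for the number of nonbinary perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $q=2^e\ge 8$ there are at least $q^{q^{(4-6/e)n/q-o(n)}}$ perfect $q$-ary codes of length $n$; the best earlier bound has $2-1/e$ in place of $4-6/e$. The constant in the double exponent is also improved for $q=3$ and for infinitely many odd cubes $q$.

\emph{Keywords}: perfect codes, spreads, switching, dual hyperovals, quasigroups.

\emph{MSC}: 94B25, 51E23, 05B15.
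\end{abstract}

A set of words of length $n$ over an alphabet of size $q$ is called a \emph{perfect code} if every word lies at Hamming distance at most $1$ from exactly one of its elements. For a prime power $q=p^e$, perfect codes exist precisely for the lengths $n=(q^m-1)/(q-1)$. Their number $N_q(n)$ is doubly exponential in $n$, and the first question about its growth is the value of
$$
c(q)=\liminf_{m\to\infty}\frac{\log_q\log_q N_q(n)}{n}.
$$

The constructions of Vasil'ev, Sch\"onheim and Lindstr\"om \cite{Vas,Sch,Lin} give $c(q)\ge 1/q$. Los' \cite{Los} raised this to $(2-1/e)/q$ for $q=2^e$ by switching minimal components of the Hamming code, and showed that such components cannot give substantially more. The best bounds known so far are those of Heden and Krotov \cite{HK} (see also \cite{SK}). Using the construction of Phelps \cite{Ph}, they proved
\begin{equation}\label{e:HK}
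N_q(n)\ge Q(t,q)^{\,q^{t-m+1}},\qquad t=(n-1)/q,
\end{equation}
where $Q(t,q)$ is the number of $t$-ary quasigroups of order $q$. This improves the constant for odd $q\ge5$, and leaves it unchanged for $q=3$ and $q=2^e$. Whatever the true value of $Q(t,q)$ is, the constant obtained from \eqref{e:HK} is less than $2/q$ (see the remark in Section~6).

Here we pass this barrier. We prove that $c(q)\ge(4-6/e)/q$ for $q=2^e\ge8$, which for large $q$ nearly doubles the known constant. We also prove that $c(q)\ge(7/3-1/e)/q$ for infinitely many odd cubes $q=p^e$, and that $c(3)>0.3478$, whereas the constant $1/3$ had stood since \cite{Sch}. We prove no matching upper bounds, so the exact value of $c(q)$ is not determined here.

Sections~1--4 treat the codes defined by spreads. They deal in turn with spreads and their blocks (Section~1), the switchings that blocks allow (Section~2), blocks of large rank (Section~3), and spreads made almost entirely of copies of one block (Section~4). Section~5 treats ternary codes and is independent of Sections~2--4. The bounds are derived in Section~6.

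Two of the auxiliary results are statements of finite geometry and do not mention codes: Lemma~\ref{l:rank} on a block of rank $4e-6$, and Lemma~\ref{l:dense} on the dense embedding of a block.

\section{Perfect codes and spreads}

Throughout, $q=p^e$ with $p$ prime, and $n=(q^m-1)/(q-1)$. Vector spaces, dimensions, spans $\spn{\cdot}$ and linear maps are over $\F_p$ unless another field is named. A ball of radius $1$ contains $q^m$ words, which gives

\begin{proposition}\label{p:perf}
A set of $q^{n-m}$ words of length $n$ with pairwise distances at least $3$ is a perfect code.
\end{proposition}

\begin{demo}{Definition}
A \emph{partial spread} in a space $V$ is a family of $e$-dimensional subspaces any two of which meet only in $0$. Its \emph{support} is the set of nonzero vectors in its members. It is a \emph{spread} if its support is $V\setminus\{0\}$. A spread of a space of dimension $em$ has $n$ members.
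\end{demo}

\begin{demo}{Definition}
Fix a nonzero vector $\delta\in V$, and let a bar denote passage to the quotient $\bar V=V/\spn\delta$. A \emph{block} (with respect to $\delta$) is a partial spread with $q$ members whose support $S$ satisfies $S+\delta=S$. The set $\bar S$ is the \emph{shadow} of the block, and $\dim\spn{\bar S}$ is its \emph{rank}.
\end{demo}

Since $0\notin S$, the support of a block is disjoint from $\spn\delta$. On the other hand $\delta\in\spn S$, so the rank equals $\dim\spn S-1$. Every shadow has $q(q-1)/p$ elements, does not contain $0$, and is closed under multiplication by nonzero scalars.

By a \emph{copy} of a set $P$ of vectors we mean its image under an injective linear map defined on $\spn P$.

\begin{proposition}[on lifting a shadow]\label{p:lift}
Let $P\subset\bar V$ be a copy of the shadow of a block of rank $R$. Then the full preimage of $P$ in $V$ is the support of a block of rank $R$.
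\end{proposition}

\begin{demo}{Proof}
Let the given block have support $S$ and distinguished vector $\delta'$, and let $P=\psi(\bar S)$. Choose a basis $\delta',z_1,\dots,z_R$ of $\spn S$. Send $\delta'$ to $\delta$, and send each $z_i$ to a preimage of $\psi(\bar z_i)$. The resulting linear map $\spn S\to V$ is injective, and it carries the given block to the required one.\qed
\end{demo}

The subspaces $\{(a,ja):a\in\F_q\}$, $j\in\F_q$, of $\F_q^2$ form a block of rank $2e-1$ with respect to $\delta=(0,1)$. We call it \emph{standard} and denote its shadow by $\bar S_0$.

\begin{proposition}\label{p:std}
Let $A_0\subseteq A$ be spaces of dimensions $e-1$ and $ek-1$, where $k\ge1$. Then $A\setminus A_0$ is a disjoint union of copies of $\bar S_0$.
\end{proposition}

\begin{demo}{Proof}
We may take $A=\F_q^k/\spn\delta$ and $A_0=\F_q\delta/\spn\delta$ for some $\delta\neq0$. The complement of $F_0=\F_q\delta$ in $\F_q^k$ is partitioned by the sets $Z\setminus F_0$, where $Z$ runs over the two-dimensional $\F_q$-subspaces containing $\delta$. The image of each such set in $A$ is a copy of $\bar S_0$.\qed
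\end{demo}

\section{Switchings along blocks}

Let $\{E_0,\dots,E_{n-1}\}$ be a spread of a space $V$ of dimension $em$. We identify the $i$th coordinate alphabet with $E_i$, so that words are the elements of $\Omega=E_0\times\dots\times E_{n-1}$. Put
$$
\Sigma(x)=x_0+\dots+x_{n-1},\qquad C=\ker\Sigma .
$$
The map $\Sigma$ is onto $V$ and does not vanish on words of weight $1$ or $2$. Hence $C$ is a perfect code \cite{Lin,HS}. The next lemma applies to $C$ the kind of switching used in \cite{Vas,Sch,Los}.

\begin{lemma}[on independent switchings]\label{l:switch}
Suppose that the spread includes $k$ pairwise disjoint blocks of rank $R$, all with respect to the same vector $\delta$. Then
$$
\log_p N_q(n)\ge p^{Rk}/q^m .
$$
\end{lemma}

\begin{demo}{Proof}
Number the members so that $\delta\in E_0$. Then $E_0$ belongs to no block. Let the $j$th block be $\{E_i:i\in I_j\}$, and let $S_j$ be its support. Define a linear map $\Phi:\Omega\to\bar V^k$ by
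$$
\Phi(x)=\Bigl(\,\sum_{i\in I_1}\bar x_i,\ \dots,\ \sum_{i\in I_k}\bar x_i\Bigr).
$$
Its image is $\spn{\bar S_1}\times\dots\times\spn{\bar S_k}$, which has $p^{Rk}$ elements. As $C$ has index $q^m$ in $\Omega$, we get $|\Phi(C)|\ge p^{Rk}/q^m$.

Put $d=(\delta,0,\dots,0)$. For a function $\lambda:\Phi(C)\to\F_p$ let
$$
C_\lambda=\{x+\lambda(\Phi(x))\,d:\ x\in C\}.
$$
Since $\Phi(d)=0$, every $y\in C_\lambda$ satisfies
\begin{equation}\label{e:syn}
\Sigma(y)=\lambda(\Phi(y))\,\delta .
\end{equation}
In particular $y$ determines the word $x$ from which it came, and $C_\lambda$ determines $\lambda$. So the sets $C_\lambda$ are pairwise different, and each has $q^{n-m}$ elements. By Proposition~\ref{p:perf} it remains to check the distance.

Suppose that $y,y'\in C_\lambda$ and that $z=y-y'$ has weight $1$ or $2$. By \eqref{e:syn}, $\Sigma(z)\in\spn\delta$.

$(*)$ We claim that $\Phi(z)=0$. This is clear if $z_i=0$ for all $i\in I_1\cup\dots\cup I_k$. Otherwise let $z_i\ne0$ with $i\in I_j$. The vector $\Sigma(z)-z_i$ lies in $-z_i+\spn\delta\subseteq S_j$. It is therefore nonzero, so it is the second nonzero entry $z_{i'}$ of $z$. Members of a spread meet trivially, whence $i'\in I_j$. The $j$th component of $\Phi(z)$ is then the image of $\Sigma(z)$ in $\bar V$, which is zero. The other components are zero too, and $(*)$ follows.

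Now $(*)$ and \eqref{e:syn} give $\Sigma(z)=0$, which is impossible for a word of weight $1$ or $2$.\qed
\end{demo}

With standard blocks and $p=2$, the lemma gives the known constant $(2-1/e)/q$. We are going to use blocks of larger rank.

\section{Blocks of large rank}

For $p=2$, the images in $\bar V$ of the members of a block form a dimensional dual hyperoval: any two of them share exactly one nonzero vector, and no three do. Dempwolff and Kantor \cite{DK} obtained dual hyperovals in this way from orthogonal and symplectic spreads. Modulo $\delta$, Propositions~\ref{p:double} and~\ref{p:mult} below are two rounds of the extension of bilinear dual hyperovals due to Dempwolff and Edel \cite{DE}. What we need is that both rounds can be carried out before factoring by $\delta$, so that the result is a partial spread.

\begin{demo}{Definition}
Let $A$ and $U$ be spaces over $\F_2$, and let $0\neq\delta\in U$. A bilinear map $\circ:A\times A\to U$ is \emph{admissible} if

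(a) $a\circ b\ne0$ whenever $a\ne0$ and $b\ne0$;

(b) for every $b\ne0$ there is $a$ with $a\circ b=\delta$;

(c) the products $a\circ b$ span $U$.
\end{demo}

By (a), the correspondence $b\mapsto a$ in (b) is injective, so it permutes $A\setminus\{0\}$. Thus we also have

(b$'$) for every $a\ne0$ there is $b$ with $a\circ b=\delta$.

\begin{proposition}[a block from an admissible map]\label{p:double}
Let $q=2^e$, and let $\circ:A\times A\to U$ be admissible with $\dim A=e-1$. Then there is a block of rank $2e-2+\dim U$.
\end{proposition}

\begin{demo}{Proof}
In $Z=\F_2\oplus A\oplus A\oplus U$ consider the $q$ subspaces
\begin{align*}
X_a&=\{(\varepsilon,\ \varepsilon a,\ b,\ a\circ b):\ \varepsilon\in\F_2,\ b\in A\}, && a\in A,\\
Y_b&=\{(\varepsilon,\ a,\ \varepsilon b,\ a\circ b+\varepsilon\delta):\ \varepsilon\in\F_2,\ a\in A\}, && b\in A.
\end{align*}
Each of them has dimension $e$. We identify $\delta$ with $(0,0,0,\delta)$.

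Consider first the vectors with $\varepsilon=1$. For every pair $(a,b)$, exactly two members contain a vector of the form $(1,a,b,*)$, namely $X_a$ and $Y_b$, and these two vectors differ by $\delta$.

Now let $\varepsilon=0$. The nonzero vectors of this kind are $(0,0,b,a\circ b)\in X_a$ with $b\ne0$, and $(0,a,0,a\circ b)\in Y_b$ with $a\ne0$. By (a), each of them lies in only one member. Take $b\ne0$ and $a'\circ b=\delta$. Then
$$
(0,0,b,a\circ b)+\delta=(0,0,b,(a+a')\circ b)\in X_{a+a'} .
$$
The vectors of the members $Y_b$ are handled in the same way, using (b$'$).

So the $q$ subspaces form a block. The members $X_0$ and $Y_0$ together with $\delta$ span a space containing $\F_2\oplus A\oplus A\oplus 0$. Hence the span of the support contains all the vectors $(0,0,0,a\circ b)$, and by (c) it equals $Z$. The rank is $\dim Z-1$.\qed
\end{demo}

\begin{proposition}\label{p:mult}
Let $F$ be a finite field of characteristic $2$. Put $A=F\oplus\F_2$, $U=F\oplus F$ and $\delta=(1,0)$. Then the map
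$$
(x,\alpha)\circ(y,\beta)=\bigl(xy+\beta x^2+\alpha\beta,\ \ \beta x+\alpha y\bigr)
$$
is admissible.
\end{proposition}

\begin{demo}{Proof}
The map is bilinear over $\F_2$ because squaring is additive.

(a) Let the product be zero and $(y,\beta)\ne0$. If $\beta=0$, then $y\ne0$ and $xy=\alpha y=0$, so $(x,\alpha)=0$. If $\beta=1$, the second component gives $x=\alpha y$. The first component is then $\alpha y^2+\alpha y^2+\alpha=\alpha$, so again $(x,\alpha)=0$.

(b) We have $(y,1)\circ(y,1)=\delta$ for all $y$, and $(y^{-1},0)\circ(y,0)=\delta$ for $y\ne0$.

(c) We have $(x,0)\circ(1,0)=(x,0)$ and $(0,1)\circ(y,0)=(0,y)$.\qed
\end{demo}

Taking $|F|=2^{e-2}$, so that $\dim A=e-1$ and $\dim U=2e-4$, we obtain

\begin{lemma}[on a block of rank $4e-6$]\label{l:rank}
If $q=2^e$ with $e\ge3$, then there is a block of rank $4e-6$.
\end{lemma}

In odd characteristic we use ovoids.

\begin{demo}{Definition}
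Let $K=\F_r$, and equip $K\oplus K^3\oplus K^3\oplus K$ with the quadratic form $(a,x,y,b)\mapsto ab+x\cdot y$. An \emph{ovoid of $O_8^+(r)$} is a set of $r^3+1$ singular one-dimensional $K$-subspaces, no two of which are orthogonal.
\end{demo}

Such ovoids exist if $r\not\equiv1\pmod 3$ \cite{Kan} and if $r$ is prime \cite{CKW}.

\begin{proposition}[a block from an ovoid]\label{p:ovoid}
If $q=r^3=p^e$ and $O_8^+(r)$ has an ovoid, then there is a block of rank $7e/3-1$.
\end{proposition}

\begin{demo}{Proof}
By Witt's theorem we may assume that the ovoid contains the span of $(0,0,0,1)$. Its other $r^3$ elements are spanned by vectors $(1,x,y,-x\cdot y)$. Two of them are nonorthogonal exactly when $(x-x')\cdot(y-y')\ne0$. In particular each $x\in K^3$ occurs once. Writing $y=\ell(x)$, we have
\begin{equation}\label{e:ov}
(x-x')\cdot(\ell(x)-\ell(x'))\ne0\qquad(x\ne x').
\end{equation}
In $Z=K^3\oplus K^3\oplus K$ consider the $q$ subspaces
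$$
X_x=\{(t,\ x\times t,\ \ell(x)\cdot t):\ t\in K^3\},\qquad x\in K^3,
$$
where $\times$ is the vector product. Each has dimension $e$ over $\F_p$.

Let $t\ne0$. The member $X_{x'}$ contains a vector of the form $(t,x\times t,*)$ exactly when $x'\in x+Kt$. By \eqref{e:ov}, these $r$ members give $r$ different last components, and hence all the elements of $K$. So the $X_x$ form a partial spread whose support is invariant under the translations by $0\oplus0\oplus K$. It is a block with respect to $(0,0,1)$.

The vectors $(t,x\times t)$ span $K^3\oplus K^3$. Therefore the support spans $Z$, and $\dim Z=7e/3$.\qed
\end{demo}

\section{Spreads with many blocks}

To use Lemma~\ref{l:switch} we need a spread in which nearly all members belong to blocks of large rank, with one common vector $\delta$. The following lemma provides such a spread for any block.

\begin{lemma}[on the dense embedding of a block]\label{l:dense}
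Suppose that a block of rank $R$ exists, and let $0<\epsilon<1$. Then for all sufficiently large $m$, a space of dimension $em$ has a spread that includes at least $(1-\epsilon)n/q$ pairwise disjoint blocks of rank $R$, all with respect to the same vector.
\end{lemma}

We first cover a space of fixed dimension uniformly by copies of shadows, and then pull the copies apart in a larger space. The second step adapts to subspaces the finite field method by which Wilson \cite{Wil} and Blanchard \cite{Bla} pass from designs of prime power index to designs of index one.

\begin{proposition}[on a uniform covering]\label{p:cover}
Let $\bar S$ be the shadow of a block of rank $R$. Let $A_0\subset A$ be spaces of dimensions $e-1$ and $ek-1$, where $e(k-1)\ge R$, and let $\eta>0$. Then for some $L\ge1$ there is a finite family $(P_j)_{j\in J}$ of subsets of $A\setminus A_0$, possibly with repetitions, such that

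{\rm (a)} every vector of $A\setminus A_0$ lies in $P_j$ for exactly $p^L$ indices $j$;

{\rm (b)} every $P_j$ is a copy of $\bar S$ or of $\bar S_0$, and the proportion of indices $j$ for which $P_j$ is a copy of $\bar S$ is at least $1-\eta$.
\end{proposition}

\begin{demo}{Proof}
Consider all injective linear maps $\psi:\spn{\bar S}\to A$ whose image meets $A_0$ only in $0$. They exist because $\dim A-\dim A_0\ge R$. The automorphisms of $A$ that preserve $A_0$ permute these maps and act transitively on $A\setminus A_0$. So the sets $\psi(\bar S)$, one for each $\psi$, cover every vector of $A\setminus A_0$ the same number $\mu\ge1$ of times.

Choose $L\ge 1$ with $\eta p^L\ge\mu$, and write $p^L=a\mu+b$ with $0\le b<\mu$. Take the family of the sets $\psi(\bar S)$ $a$ times, and the partition of Proposition~\ref{p:std} $b$ times. Then (a) holds. All shadows have the same size, so the copies of $\bar S$ make up a proportion at least $a\mu/p^L\ge1-\eta$.\qed
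\end{demo}

\begin{proposition}[on separating a covering]\label{p:spread}
Let $P$ be a set of nonzero vectors of a space $A$. Let $(P_j)_{j\in J}$ be subsets of $P$, each closed under multiplication by nonzero scalars, that cover every vector of $P$ exactly $p^L$ times. Then for every space $W$ of sufficiently large dimension, the set $P\times W\subset A\oplus W$ can be partitioned into copies of the sets $P_j$, with $|W|/p^L$ copies for each $j\in J$.
\end{proposition}

\begin{demo}{Proof}
Identify $A$ with $\F_p^d$, and $W$ with a finite field. Let $\Tr$ be the trace from $W$ to $\F_p$. Denote by $\Pi$ the set of vectors in $P$ whose first nonzero coordinate is $1$. For $\xi_1,\dots,\xi_d\in W$ put $\iota(s)=s_1\xi_1+\dots+s_d\xi_d$.

$(*)$ We claim that, if $W$ is large, there are $\xi_1,\dots,\xi_d,\theta_1,\dots,\theta_L\in W$ such that $\iota(s)\ne0$ for $s\in\Pi$ and the elements
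$$
\theta_l/\iota(s),\qquad s\in\Pi,\quad 1\le l\le L,
$$
are linearly independent over $\F_p$.

Regard the $\xi_i$ and $\theta_l$ as indeterminates for the moment. For a nonzero array $c=(c_{s,l})$ over $\F_p$ put
$$
G_c=\sum_{s\in\Pi}\Bigl(\sum_{l=1}^L c_{s,l}\theta_l\Bigr)\prod_{s'\in\Pi\setminus\{s\}}\iota(s').
$$
The linear forms $\iota(s)$, $s\in\Pi$, are pairwise nonproportional and do not involve the $\theta_l$. If $c_{s,l}\ne0$, then $\iota(s)$ divides every summand of $G_c$ except the one indexed by $s$. Hence $G_c\ne0$. The product of all the $G_c$ and all the $\iota(s)$ is a nonzero polynomial whose degree does not depend on $W$. When $|W|$ exceeds this degree, the product takes a nonzero value at some point with coordinates in $W$. This point satisfies $(*)$.

Fix such elements, and define a linear map $T:W\to\F_p^L$ by
$$
T(w)=(\Tr(\theta_1w),\dots,\Tr(\theta_Lw)).
$$
The trace form is nondegenerate. So $(*)$ shows that the values $T(w/\iota(s))$, $s\in\Pi$, can be prescribed arbitrarily by a choice of $w\in W$. In particular $T$ is onto.

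For each $s\in\Pi$ choose a bijection $j\mapsto\tau_j(s)$ from $\{j:s\in P_j\}$ to $\F_p^L$, and put $\tau_j(as)=\tau_j(s)$ for $a\in\F_p^*$. For $j\in J$ and $1\le i\le d$ choose $w_{j,i}\in W$ as follows: $T(w_{j,i}/\iota(s))=\tau_j(s)$ if $s\in\Pi\cap P_j$ and the first nonzero coordinate of $s$ is the $i$th one, and $T(w_{j,i}/\iota(s))=0$ for all other $s\in\Pi$. The linear map $\phi_j(s)=\sum_i s_iw_{j,i}$ then satisfies
\begin{equation}\label{e:tau}
T\bigl(\phi_j(s)/\iota(s)\bigr)=\tau_j(s)
\end{equation}
for $s\in\Pi\cap P_j$. Neither side changes when $s$ is multiplied by a nonzero scalar, so \eqref{e:tau} holds on all of $P_j$.

For $j\in J$ and $\nu\in\ker T$, the set
$$
P_{j,\nu}=\{(s,\ \phi_j(s)+\nu\,\iota(s)):\ s\in P_j\}
$$
is a copy of $P_j$. Let $(s,w)\in P\times W$. By \eqref{e:tau}, this vector lies in $P_{j,\nu}$ if and only if $s\in P_j$, $\tau_j(s)=T(w/\iota(s))$ and $\nu=(w-\phi_j(s))/\iota(s)$. The first two conditions hold for exactly one $j$, and for this $j$ the third one gives an element $\nu\in\ker T$. So the sets $P_{j,\nu}$ partition $P\times W$.\qed
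\end{demo}

\begin{demo}{Proof of Lemma~\ref{l:dense}}
Let $\bar S$ be the shadow of the given block. Fix $k$ with $e(k-1)\ge R$ and $q^{1-k}\le\epsilon/2$. Take $A_0\subset A$ and a covering as in Proposition~\ref{p:cover}, with $\eta=\epsilon/2$.

Let $\dim V=em$ and $0\ne\delta\in V$. Write $\bar V=A\oplus W$, where $\dim W=e(m-k)$. Then $\bar V$ is the disjoint union of the three sets
$$
A_0,\qquad (A_0\oplus W)\setminus A_0,\qquad (A\setminus A_0)\times W .
$$
The preimage of $A_0$ in $V$ is a subspace of dimension $e$. The second set is a disjoint union of copies of $\bar S_0$ by Proposition~\ref{p:std}. For large $m$, Proposition~\ref{p:spread} partitions the third set into copies of $\bar S$ and $\bar S_0$, of which a proportion at least $1-\epsilon/2$ are copies of $\bar S$. By Proposition~\ref{p:lift}, all these copies lift to blocks. Together with the preimage of $A_0$, the members of these blocks form a spread of $V$.

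The third set has $(1-q^{1-k})q^m/p$ elements, and each copy has $q(q-1)/p$. So the number of copies of $\bar S$ is at least
$$
(1-\epsilon/2)^2\,\frac{q^m}{q(q-1)}\ \ge\ (1-\epsilon)\,\frac nq .
$$
Each of them lifts to a block of rank $R$.\qed
\end{demo}

\section{Ternary codes and quasigroups of order $9$}

In this section $q=3$ and $m\ge4$. Put $k=(3^{m-2}-1)/2$, so that $n=9k+4$. Let $W=\F_3^2$. Denote by $L_1,\dots,L_4$ the one-dimensional subspaces of $W$, which we call \emph{lines}, and by $v_1,\dots,v_4$ their generators.

We write a word of length $n$ as $(x,y)$, where $x\in\F_3^4$, $y=(y_1,\dots,y_k)$, and each $y_j$ is a function $W\to\F_3$. Put
$$
\pi_0=\sum_{i=1}^4x_iv_i,\qquad
\sigma_j=\sum_{u\in W}y_j(u),\qquad
\pi_j=\sum_{u\in W}y_j(u)\,u\qquad(1\le j\le k).
$$
Let $H$ be the ternary Hamming code of length $k$; it has $3^{k-m+2}$ words. Let $D$ be the set of all $y$ with $(\sigma_1,\dots,\sigma_k)\in H$.

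\begin{demo}{Definition}
Two different words of $D$ are \emph{neighbors} if their distance is at most $2$.
\end{demo}

Since $H$ has distance $3$, neighbors have the same sums $\sigma_1,\dots,\sigma_k$. So they differ in a single function $y_j$, by $+1$ at some point $u$ and by $-1$ at another point $u'$. Their values of $\pi_j$ differ by $u-u'\ne0$.

The next proposition is a form of the Phelps construction \cite{Ph,HK}.

\begin{proposition}\label{p:phelps}
Let $g:D\to W$ take different values at any two neighbors. Then $\{(x,y):y\in D,\ \pi_0=g(y)\}$ is a perfect code. Different functions $g$ give different codes.
\end{proposition}

\begin{demo}{Proof}
The set has $9|D|=3^{n-m}$ words. If two of them have the same $y$, their parts $x$ lie in one coset of the Hamming code of length $4$. If their parts $y$ are neighbors, their parts $x$ are different. In all cases the distance is at least $3$, and Proposition~\ref{p:perf} applies. The code clearly determines $g$.\qed
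\end{demo}

We take for $g$ an iterated quasigroup of order $9$ with many switchable parts. The quasigroup, and the way of iterating it, are modeled on the construction of Potapov and Krotov \cite{PK} for odd orders. The gain comes from the fact that each switchable part of the quasigroup splits into many independent parts of the code.

Let $\varphi$ be a Latin square on $\{1,2,3,4\}$ with $\varphi(i,i)=i$; for example, $\varphi(a,b)=\omega a+\omega^2b$ on $\F_4=\{0,1,\omega,\omega^2\}$. For $a,b\in W$ put $a*b=a+b$ if $a$ and $b$ lie on a common line, and
$$
(\alpha v_i)*(\beta v_{i'})=\alpha\beta\,v_{\varphi(i,i')}\qquad(i\ne i',\ \ \alpha,\beta\in\{1,-1\}).
$$
Multiplication by $0$ is the identity. Multiplication on either side by a nonzero element of $L_i$ maps $L_i$ onto itself and permutes the sets $L_{i'}\setminus\{0\}$, $i'\ne i$. Hence $*$ is a quasigroup operation.

Let $h=\lfloor k/2\rfloor$. For $y\in D$ put $b_0=\pi_k$ if $k$ is odd, and $b_0=v_1$ if $k$ is even. Then define
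$$
a_t=\pi_{2t-1}*\pi_{2t},\qquad b_t=b_{t-1}*a_t\quad(1\le t\le h),\qquad f(y)=b_h .
$$
The value $b_h$ depends bijectively on each $\pi_j$ when the others are fixed. So $f$ takes different values at neighbors.

\begin{demo}{Definition}
A word $y\in D$ is \emph{regular} if $b_{t-1}$ and $a_t$ are linearly independent for all $t$. In this case all the $a_t$ and $b_t$ are nonzero. To a regular word we assign lines $M_j\ni\pi_j$ as follows. If $\pi_{2t-1}$ and $\pi_{2t}$ are linearly dependent, then $M_{2t-1}=M_{2t}=\spn{a_t}$. For all other $j$ we put $M_j=\spn{\pi_j}$. Let $\rho_j:W/M_j\to\F_3$ give the sums of $y_j$ over the three cosets of $M_j$. The collection $(M_j,\rho_j)_{j=1}^k$ is the \emph{type} of $y$.
\end{demo}

\begin{proposition}\label{p:type}
Let $y$ be regular, and let $y'$ be a neighbor of $y$ with $f(y')=-f(y)$. Then $y'$ is regular and has the same type as $y$.
\end{proposition}

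\begin{demo}{Proof}
Let $y$ and $y'$ differ in the $j$th function, at the points $u$ and $u'$. If $j\in\{2t-1,2t\}$ and $\pi_{2t-1},\pi_{2t}$ are linearly dependent, put $\pi^*=\pi_j+a_t$. Otherwise put $\pi^*=-\pi_j$.

Replacing $\pi_j$ by $\pi^*$ changes the sign of $a_t$, or of $b_0$ if $j=k$ is unpaired. By regularity it then changes the signs of all the subsequent values $b_{t'}$, and in particular the sign of $b_h$. The replacement preserves regularity and all the lines $M_1,\dots,M_k$.

Only one value of $\pi_j$ changes the sign of $b_h$. Hence $\pi^*$ is the value of $\pi_j$ at $y'$, and $u-u'=\pm(\pi^*-\pi_j)\in M_j$. So $u$ and $u'$ lie in one coset of $M_j$, and $\rho_j$ is preserved as well.\qed
\end{demo}

\begin{proposition}[on the number of types]\label{p:count}
The regular words have at least $12^h\,3^{2k-m+2}$ different types.
\end{proposition}

\begin{demo}{Proof}
Put $M_k=L_1$ if $k$ is odd, and put $i_0=1$. For $t=1,\dots,h$ in turn, choose $(M_{2t-1},M_{2t})=(L_i,L_{i'})$ with $\varphi(i,i')\ne i_{t-1}$, and set $i_t=\varphi(i_{t-1},\varphi(i,i'))$. There are $12$ choices at each step.

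Next choose $(\sigma_1,\dots,\sigma_k)\in H$. For each $j$ choose a function $\rho_j:W/M_j\to\F_3$ with
$$
\sum_{\ell\in W/M_j}\rho_j(\ell)=\sigma_j,\qquad \sum_{\ell\in W/M_j}\rho_j(\ell)\,\ell=0 .
$$
These are two independent linear conditions on three values, so there are three choices of $\rho_j$. Altogether we get $12^h\,3^k\,|H|$ different collections.

Each of them is the type of a regular word. Indeed, take any $y_j$ with coset sums $\rho_j$. The second condition says that $\pi_j\in M_j$. Let $M_j=L_i$. Adding a suitable constant to $y_j(v_i)$ and subtracting it from $y_j(0)$, we make $\pi_j=v_i$ without changing $\rho_j$. For the resulting word $y\in D$, induction on $t$ shows that $a_t$ generates the line $L_{\varphi(i,i')}$ chosen at step $t$, and that $b_t$ generates $L_{i_t}$. So $y$ is regular and has the chosen type.\qed
\end{demo}

\begin{lemma}[on ternary switchings]\label{l:tern}
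For $m\ge4$ we have $\log_2N_3(n)\ge12^h\,3^{2k-m+2}$.
\end{lemma}

\begin{demo}{Proof}
Choose any set $\mathcal T$ of types of regular words. Put $g(y)=-f(y)$ if $y$ is regular with type in $\mathcal T$, and $g(y)=f(y)$ otherwise. Since $f$ is nonzero on regular words, different sets $\mathcal T$ give different functions $g$.

Suppose that $g(y)=g(y')$ for some neighbors $y$ and $y'$. As $f(y)\ne f(y')$, the sign was changed at exactly one of the two words, say at $y$. Then $y$ is regular and $f(y')=-f(y)$. By Proposition~\ref{p:type}, $y'$ has the same type, so the sign was changed at $y'$ too. This is a contradiction. The claim now follows from Propositions~\ref{p:phelps} and~\ref{p:count}.\qed
\end{demo}

\section{On the number of perfect codes}

We first combine the results on blocks.

\begin{proposition}\label{p:main}
If there is a block of rank $R$ for $q=p^e$, then $c(q)\ge R/(eq)$.
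\end{proposition}

\begin{demo}{Proof}
Let $0<\epsilon<1$. By Lemmas~\ref{l:dense} and~\ref{l:switch}, for all large $m$ we have
$$
\log_q\log_qN_q(n)\ \ge\ (1-\epsilon)\,\frac{R}{eq}\,n-m-\log_qe .
$$
Here $m=O(\log n)$, and $\epsilon$ is arbitrary.\qed
\end{demo}

\begin{theorem}[on even alphabets]\label{t:even}
Let $q=2^e$ with $e\ge3$. Then
$$
c(q)\ge\frac{4-6/e}{q};\qquad\text{equivalently,}\qquad
\log_2N_q(n)\ge\Bigl(\frac{q^4}{64}\Bigr)^{n/q-o(n)} .
$$
\end{theorem}

\begin{demo}{Proof}
Apply Proposition~\ref{p:main} to the block of Lemma~\ref{l:rank}.\qed
\end{demo}

\begin{theorem}[on odd cubes]\label{t:cube}
Let $q=r^3=p^e$ be odd, where $r$ is prime or $r\not\equiv1\pmod3$. Then
$$
c(q)\ge\frac{7/3-1/e}{q}\ \ge\ \frac2q .
$$
\end{theorem}

\begin{demo}{Proof}
For these $r$ an ovoid of $O_8^+(r)$ exists \cite{Kan,CKW}. Apply Proposition~\ref{p:main} to the block of Proposition~\ref{p:ovoid}.\qed
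\end{demo}

\begin{theorem}[on the ternary alphabet]\label{t:three}
$$
c(3)\ge\frac29+\frac{\log_312}{18}>0.3478 .
$$
\end{theorem}

\begin{demo}{Proof}
In Lemma~\ref{l:tern} we have $k=(n-4)/9$, $h\ge(k-1)/2$ and $m=O(\log n)$.\qed
\end{demo}

The table compares the lower bounds on $q\,c(q)$.
\begin{center}
\begin{tabular}{l|ccccccc}
$q$ & $3$ & $8$ & $16$ & $27$ & $32$ & $64$ & $2^e$, $e\to\infty$\\ \hline
from \cite{HK} & $1$ & $5/3$ & $7/4$ & $1.766\ldots$ & $9/5$ & $11/6$ & $\to2$\\
Theorems~\ref{t:even}--\ref{t:three} & $1.043\ldots$ & $2$ & $5/2$ & $2$ & $14/5$ & $3$ & $\to4$
\end{tabular}
\end{center}

\begin{demo}{Remark}
No estimate for the number of quasigroups can give these bounds through \eqref{e:HK}. For $q=3$ this is because $Q(t,3)=3\cdot2^t$. In general, Linial and Luria \cite{LL} proved that $\ln Q(t,q)\le q^tf(t,q)$, where $f(0,r)=\ln r$ and $f(t,r)=\frac1r\sum_{j=1}^rf(t-1,j)$. Induction on $t$ gives $f(t,r)\le(r-1)2^{-t}\ln2$. Hence $\log_2Q(t,q)\le(q-1)(q/2)^t$, and \eqref{e:HK} yields at most the constant $(2-\log_q2)/q$.
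\end{demo}

The Hamming space has only $n!\,(q!)^n=q^{O(n\log n)}$ isometries, so we obtain

\begin{corollary}[on the number of inequivalent perfect codes]
The number of pairwise inequivalent perfect $q$-ary codes of length $n$ is at least $q^{q^{cn-o(n)}}$, where $c=(4-6/e)/q$ for $q=2^e\ge8$, $c=(7/3-1/e)/q$ for $q$ as in Theorem~\ref{t:cube}, and $c=0.3478$ for $q=3$.
\end{corollary}

\end{document}
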